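# Sharp Lᵖ–L^q bounds for the Ornstein–Uhlenbeck semigroup in complex time, and the limits of Gaussian extremality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Neerven and Portal gave a sufficient condition, with a non-sharp norm bound, for the Ornstein–Uhlenbeck operator $e^{-zL}$ to map $L^p(\mathbb R^d,\gamma_\alpha)$ into $L^q(\mathbb R^d,\gamma_\beta)$. We give the necessary and sufficient condition. We then study the norm for $q<p$, where Lieb's theorem on Gaussian maximizers does not apply to general complex kernels. An explicit polynomial inequality separates two phases. In the first, which includes all cases with $q\le2\le p$, we find the exact norm in every dimension. In the second we find the norm up to a polynomial factor in $d$, and show that Gaussians miss it by an exponential factor. We also determine exactly for which exponents and dimensions every nondegenerate complex Gaussian kernel has a Gaussian maximizer.

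## 1. Introduction

Let $L=-\Delta+x\cdot\nabla$, and let $\gamma_\tau$ be the centred Gaussian measure on $\mathbb R^d$ with covariance $\tau I$. Write $\gamma=\gamma_1$. For $\operatorname{Re}z>0$, $\alpha,\beta>0$ and $1\le p,q\le\infty$, put
$$a=1-\frac2{\alpha p}+\operatorname{Re}\coth z,\qquad b=\frac2{\beta q}-1+\operatorname{Re}\coth z,\qquad c=\frac1{\sinh z}.$$
Boundedness of an integral operator is tested on bounded functions of compact support.

A *Gaussian* is a function $e^P$, where $P$ is a complex polynomial of degree at most two. It is *centred* if $P$ has no linear part. A Gaussian kernel on $\mathbb R^d\times\mathbb R^d$ is *nondegenerate* if the quadratic part of $\operatorname{Re}P$ is negative definite.

### Previous results

The main theorem of van Neerven and Portal [NP] states, for finite $p,q$, that $e^{-zL}:L^p(\gamma_\alpha)\to L^q(\gamma_\beta)$ is bounded if
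$$a>0,\qquad b>0,\qquad(\operatorname{Re}c)^2\le ab.\tag{1.1}$$
Their variable is $s=\tanh(z/2)$, so their $r_+(s)$ and $r_-(s)$ are $\operatorname{Re}\coth z$ and $\operatorname{Re}c$. Their norm bound comes from a Schur test.

The strongest result on sharp constants that I know is Lieb's theorem [L], which follows work of Beckner [B], Weissler [W] and Epperson [E]. For $1<p,q<\infty$, it says that a nondegenerate Gaussian kernel has a Gaussian maximizer from $L^p$ to $L^q$ in each of these cases:

- $p\le q$;
- the term coupling $x$ and $y$ is real;
- that term is purely imaginary, and $p\le2$ or $q\ge2$.

Thus for $q<p$ it does not cover any $c$ off the two axes, nor imaginary $c$ when $q<2<p$. The later complex hypercontractivity theorems in [J, IN, IK] also assume $p\le q$, or a convexity condition replacing it.

The only deep result used in our proofs is the following. Let $T_\omega$ multiply the Hermite polynomials of degree $j$ by $\omega^j$, so that $e^{-zL}=T_{e^{-z}}$.

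**Theorem A** ([W, E, J]; see also [L, IN]). *If $1<s<\infty$ and $1-|\omega|^2\ge|1-2/s|\,|1-\omega^2|$, then $T_\omega$ is a contraction on $L^s(\mathbb R^d,\gamma)$ for every $d$.*

### Results

**Theorem 1.** *Let $1\le p,q\le\infty$. The operator $e^{-zL}:L^p(\gamma_\alpha)\to L^q(\gamma_\beta)$ is bounded if and only if one of the following holds:*

1. *$a,b>0$ and $(\operatorname{Re}c)^2<ab$;*
2. *$a,b>0$, $(\operatorname{Re}c)^2=ab$ and $p\le q$;*
3. *$\operatorname{Re}c=0$, $a=0<b$ and $p\le\min(2,q')$;*
4. *$\operatorname{Re}c=0$, $b=0<a$ and $q\ge\max(2,p')$;*
5. *$\operatorname{Re}c=0$, $a=b=0$ and $p=q'\le2$.*

This theorem is elementary, and for $p\le q$ it largely overlaps with the literature above. It shows that (1.1) is not sufficient when $q<p$ and equality holds; the Schur test in [NP] needs $p\le q$. An example is $z>0$, $p=2$, $q=\alpha=1$, $\beta=1+e^{2z}$.

The main new results are Theorems 2 and 3. On Lebesgue spaces define
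$$K_{a,b,c}f(y)=\int_{\mathbb R^d}e^{-\frac\pi2(a|x|^2+b|y|^2-2c\,x\cdot y)}f(x)\,dx,\qquad K_\kappa=K_{1,1,\kappa}.$$
When $a,b>0$, a change of variables that preserves the class of Gaussians (Section 2) gives
$$\|e^{-zL}\|_{L^p(\gamma_\alpha)\to L^q(\gamma_\beta)}=\left(\frac{\alpha^{1/p}\beta^{-1/q}}{|1-e^{-2z}|\,a^{1/p'}b^{1/q}}\right)^{d/2}N_d,\tag{1.2}$$
where $\kappa=c/\sqrt{ab}$ and $N_d=\|K_\kappa\|_{L^p(\mathbb R^d)\to L^q(\mathbb R^d)}$. Let $G_d$ be the supremum of $\|K_\kappa f\|_q/\|f\|_p$ over Gaussians $f\in L^p$. Put
$$u=(\operatorname{Re}\kappa)^2,\quad v=(\operatorname{Im}\kappa)^2,\quad\mu=1-\frac2p,\quad\nu=\frac2q-1,\quad\Pi(t)=(t+\mu)(t+\nu).$$

Call $(h,k)\in[1,\infty)\times[0,1]$ *admissible* if $t=hk$ satisfies $t+\mu>0$, $t+\nu>0$ and
$$k^2=t^2-u\,\Pi(t),\qquad h^2=t^2+v\,\Pi(t).\tag{1.3}$$
Admissible pairs are therefore found from the quartic equation $(t^2-u\Pi(t))(t^2+v\Pi(t))=t^2$. For such a pair set
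$$\Phi(h,k)=\frac{2\,(t+\mu)^{1/p'}(t+\nu)^{1/q}}{h+k}.$$

For $q<p$, let $m=\max(0,-\mu,-\nu)$ and $n=\max(\mu,\nu)$. Then $0\le m<n\le1$, and $m=0$ exactly when $q\le2\le p$. Define
$$\mathcal D=m^2(n-m)\,v\,\big((n+m)u-2m\big)-(1-m^2)(nu-m)^2.$$

**Theorem 2.** *Let $1\le q<p\le\infty$ and $u<1$.*

**(a)** *Suppose $\mathcal D\le0$, as is always the case if $q\le2\le p$. Then there is an admissible pair with $k\ge m$. For any such pair and every $d$,*
$$N_d=G_d=\Phi(h,k)^{d/2}.$$
*The norm is attained by a centred Gaussian. If $k>m$, the maximizer is unique up to a scalar.*

**(b)** *Suppose $\mathcal D>0$. Then $m^2v>(1-m^2)u>0$. Put*
$$h_0=\sqrt{\frac{m^2v}{m^2v-(1-m^2)u}},\qquad
\Lambda^2=\Big(\frac{n-m}{1-u}\Big)^{\frac{n-m}2}\,\frac{2m\,(h_0-1)^{\frac{1-m}2}(h_0+1)^{\frac{1+m}2}}{u^{\frac{1+m}2}\,(h_0+m)}.$$
*There is $\delta=\delta(p,q,\kappa)>0$ such that, for every $d$,*
$$\delta\,d^{-(1+m)/2}\Lambda^d\le N_d\le\Lambda^d.$$
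*On the other hand, $G_d=G_1^d$ and $G_1<\Lambda$.*

*In particular, Gaussians give the norm in all dimensions if and only if $\mathcal D\le0$.*

Theorem 2 gives, in both phases, the least constant $C$ such that $N_d\le C^d$ for all $d$. It does not give the exact value of $N_d$ for fixed $d$ when $\mathcal D>0$. As an example, for $p=4/3$, $q=1$ and $u=3/4$, the second phase is $v>3$.

**Theorem 3.** *Let $1\le q<p\le\infty$.*

**(a)** *If $q\le2\le p$, every nondegenerate Gaussian kernel on $\mathbb R\times\mathbb R$ has a Gaussian maximizer.*

**(b)** *If $p<2$ or $q>2$, there is $\kappa$ with $|\operatorname{Re}\kappa|<1$ such that $N_d>G_d$ for every $d\ge1$.*

**(c)** *For each $d\ge2$, the ratio of the $L^p\to L^q$ norm to the supremum over Gaussian inputs is unbounded over nondegenerate Gaussian kernels on $\mathbb R^d\times\mathbb R^d$.*

Together with Lieb's theorem, this gives a complete classification for $1<p,q<\infty$:

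> Every nondegenerate Gaussian kernel on $\mathbb R^d\times\mathbb R^d$ has a Gaussian maximizer from $L^p$ to $L^q$ if and only if either $p\le q$, or $d=1$ and $q\le2\le p$.

Several ideas in the proofs are borrowed. Rescaling a Gaussian kernel to a Mehler kernel goes back to [B, W, E]. Factoring through an intermediate exponent with a weight follows the philosophy of Maurey [M]. The use of stable variables is due to Marcinkiewicz and Zygmund [MZ], and the argument with distant translates to Hörmander [H].

## 2. Normal form and boundedness

Let $|\omega|\le1$, $\omega^2\ne1$ and $\zeta=(1-\omega^2)^{-1}$. Mehler's formula is
$$T_\omega f(y)=\Big(\frac\zeta{2\pi}\Big)^{d/2}\int e^{-\frac\zeta2(x-\omega y)\cdot(x-\omega y)}f(x)\,dx.$$
For $|\omega|=1$ it follows by a radial limit, for bounded $f$.

The map $J_{p,\alpha}f(x)=\alpha^{-d/(2p)}e^{-\pi|x|^2/(\alpha p)}f(\sqrt{2\pi}\,x)$ is an isometry of $L^p(\gamma_\alpha)$ onto $L^p(\mathbb R^d)$. Substitution gives
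$$J_{q,\beta}T_\omega J_{p,\alpha}^{-1}=(\zeta\alpha^{1/p}\beta^{-1/q})^{d/2}K_{A,B,2\omega\zeta},\qquad A=2\zeta-\frac2{\alpha p},\quad B=2\zeta-2+\frac2{\beta q}.\tag{2.1}$$
The imaginary parts of $A$ and $B$ only contribute unimodular Gaussian multipliers. For $a,b>0$ we also have
$$K_{a,b,c}f(y)=a^{-d/2}K_{c/\sqrt{ab}}\big[f(\cdot/\sqrt a)\big](\sqrt b\,y).\tag{2.2}$$
If $\omega=e^{-z}$, then $2\zeta=1+\coth z$ and $2\omega\zeta=c$. This proves (1.2).

Reflection and complex conjugation allow us to assume from now on that $\kappa=\sqrt u+i\sqrt v$.

For $u>0$, the kernel of $K_{1,u,\kappa}$ is $\exp(-\frac\pi2|x-\sqrt u\,y|^2+i\pi\sqrt v\,x\cdot y)$. For $\eta\in\mathbb R^d$ define the twisted translate
$$f_\eta(x)=e^{-i\pi\sqrt v\,x\cdot\eta}f(x-\sqrt u\,\eta).$$
A change of variables gives
$$|K_{1,u,\kappa}f_\eta(y)|=|K_{1,u,\kappa}f(y-\eta)|.\tag{2.3}$$

**Proof of Theorem 1.** By (2.1) it suffices to consider $K_{a,b,c}$. Its kernel $\mathcal K$ satisfies
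$$\mathcal K(x_0+x,y_0+y)=\mathcal K(x_0,y_0)\,\mathcal K(x,y)\,e^{\ell\cdot x+\ell'\cdot y},$$
where $\ell,\ell'\in\mathbb C^d$ depend linearly on $(x_0,y_0)$. Let $\chi$ be the indicator of a small ball about $0$, so that $\iint\mathcal K(x,y)\chi(x)\chi(y)\,dx\,dy\ne0$. Test the bilinear form on $f(x_0+x)=\chi(x)e^{-\ell\cdot x}$ and $g(y_0+y)=\chi(y)e^{-\ell'\cdot y}$. Boundedness then implies $|\mathcal K(x_0,y_0)|\le Ce^{C(|x_0|+|y_0|)}$. Hence $a,b\ge0$ and $(\operatorname{Re}c)^2\le ab$ are necessary.

Suppose $a,b>0$, and pass to $K_\kappa$. If $u<1$, its kernel is dominated by $e^{-\epsilon(|x|^2+|y|^2)}$ for some $\epsilon>0$, so it is bounded for all $p,q$. If $u=1$, the kernel has modulus $e^{-\pi|x-y|^2/2}$, and Young's inequality gives boundedness for $p\le q$.

For $u=1$ and $q<p$, let $f$ be a sum of $j$ twisted translates of $\chi$. As the translates move apart, $\|f\|_p\to j^{1/p}\|\chi\|_p$, while (2.3) gives $\|K_\kappa f\|_q\to j^{1/q}\|K_\kappa\chi\|_q$. Letting $j\to\infty$ shows that $K_\kappa$ is unbounded.

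If $ab=0$, then $c$ is nonzero and imaginary, and the operator is a dilated Fourier transform with Gaussian weights. The Hausdorff–Young and Hölder inequalities give sufficiency in cases 3–5.

Conversely, if $a=0$, boundedness implies $\|\hat f\|_{L^q(|y|\le1)}\le C\|f\|_p$, and this extends to integrable Gaussians by truncation. Let $\epsilon\downarrow0$.

- The choice $f=e^{-\pi\epsilon|x|^2}$ gives $\epsilon^{-d/(2q')}\lesssim\epsilon^{-d/(2p)}$, so $p\le q'$.
- The choice $f=e^{-\pi(\epsilon^2+i\epsilon)|x|^2}$ gives $\epsilon^{-d/2}\lesssim\epsilon^{-d/p}$, so $p\le2$.

The conditions for $b=0$ follow by duality. When $a=b=0$, both sets of conditions apply. ∎

**Duality.** Suppose $q<p$ and $u<1$. Then $K_\kappa$ maps bounded Gaussians to decaying Gaussians. The Hölder dual $|F|^{q-2}\bar F$ of a decaying Gaussian $F$ is a Gaussian in $L^{q'}$. Thus $G_d$ is the supremum of $|\int gK_\kappa f|/(\|f\|_p\|g\|_{q'})$ over pairs of Gaussians.

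The kernel is symmetric, so both $N_d$ and $G_d$ are invariant under $(p,q)\mapsto(q',p')$. This substitution exchanges $\mu$ and $\nu$. When $m>0$, we may therefore assume
$$1\le q<p<2,\qquad\mu=-m,\qquad\nu=n.\tag{2.4}$$

## 3. Proof of Theorem 2(a)

Write $\varphi_X(x)=X^{-d/2}e^{-\pi|x|^2/X}$. These are probability densities, and $\varphi_X*\varphi_Y=\varphi_{X+Y}$.

**Lemma 4.** *Let $1\le p,q\le\infty$ and let $(h,k)$ be admissible. Write $h=\cosh\xi$ and $k=\cos\theta$, with $\xi\ge0$ and $0\le\theta\le\pi/2$. Put $\omega=\tanh\frac{\xi+i\theta}2$. Then*
$$1-|\omega|^2=k\,|1-\omega^2|,\qquad K_\kappa=\Phi(h,k)^{d/2}\,\mathcal V\,T_\omega\,\mathcal U^{-1},$$
*where $\mathcal U:L^p(\gamma)\to L^p(\mathbb R^d)$ and $\mathcal V:L^q(\gamma)\to L^q(\mathbb R^d)$ are surjective isometries. The functions $\mathcal U1$ and $\mathcal V1$ are centred Gaussians, with moduli $\varphi_{t+\mu}^{1/p}$ and $\varphi_{t+\nu}^{1/q}$.*

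*Proof.* Here $\zeta=\cosh^2\frac{\xi+i\theta}2$. Therefore
$$2|\zeta|=h+k,\qquad2|\zeta-1|=h-k,\qquad2\operatorname{Re}\zeta=1+t.$$
It follows that $(1-|\omega|^2)/|1-\omega^2|=|\zeta|-|\zeta-1|=k$. By (1.3),
$$2\omega\zeta=\sinh(\xi+i\theta)=\sqrt{t^2-k^2}+i\sqrt{h^2-t^2}=\kappa\sqrt{\Pi(t)}.\tag{3.1}$$
Apply (2.1) with $\alpha=\beta=1$, so that $\operatorname{Re}A=t+\mu$ and $\operatorname{Re}B=t+\nu$. Then remove the unimodular multipliers and apply (2.2). ∎

### An admissible pair with $k\ge m$ gives the norm

Let $s$ be the point of $[q,p]$ nearest to $2$. Then $1<s<\infty$ and $|1-2/s|=m$. If $k\ge m$, Theorem A applies to the $\omega$ of Lemma 4. Since $\gamma$ is a probability measure,
$$\|T_\omega f\|_{L^q(\gamma)}\le\|T_\omega f\|_{L^s(\gamma)}\le\|f\|_{L^s(\gamma)}\le\|f\|_{L^p(\gamma)}.$$
Equality holds for $f=1$. Lemma 4 now gives $N_d=G_d=\Phi^{d/2}$, with maximizer $\mathcal U1$.

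If $k>m$, we can write $\omega=\omega'\varrho$, where $0<\varrho<1$ and $\omega'$ still satisfies the hypothesis of Theorem A. The Markov operator $T_\varrho$ has a strictly positive kernel. For nonconstant $f$, the strict form of Jensen's inequality gives $\|T_\omega f\|_s\le\|T_\varrho f\|_s<\|f\|_s$. This proves uniqueness.

### Existence of such a pair

For $t>m$ we have $\Pi(t)>0$. Let
$$R(t)=t^{-2}\big(t^2-u\Pi(t)\big)\big(t^2+v\Pi(t)\big).$$
If $t>m$ and $R(t)=1$, then (1.3) defines $h,k>0$ with $hk=t$ and $k\le t\le h$. Hence $k\le1\le h$, and the pair is admissible. Since $u<1$, we have $R(t)\to\infty$ as $t\to\infty$.

*Case $m=0$.* Here $\mu,\nu\ge0$ and $\mu+\nu>0$. If $u>0$, then $R(t)<0$ for small $t>0$, so $R=1$ has a positive solution. If $u=0$, then $R(0+)=v\mu\nu$, and there is a positive solution when $v\mu\nu<1$. When $u=0$ and $v\mu\nu\ge1$, the pair $(\sqrt{v\mu\nu},0)$ is admissible.

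*Case $m>0$.* Now $\Pi(t)=(t-m)(t+n)$ and $R(m+)=m^2<1$. Put $t_*=(nu-m)/(1-u)$. Direct computation gives
$$t_*+n=\frac{n-m}{1-u}=\frac{t_*+m}u,\qquad t_*-m=\frac{(n+m)u-2m}{1-u},\tag{3.2}$$
where the expression with denominator $u$ is omitted if $u=0$. It also gives
$$t^2-u\Pi(t)-m^2=(1-u)(t-m)(t-t_*),\tag{3.3}$$
$$\mathcal D=(1-u)^2\big[m^2v\,\Pi(t_*)-(1-m^2)t_*^2\big].\tag{3.4}$$

If $t_*\le m$, take any solution $t>m$ of $R=1$. By (3.3), it has $k>m$.

If $t_*>m$, then (3.3) and (3.4) give
$$R(t_*)-1=\frac{\mathcal D}{(1-u)^2t_*^2}\le0.$$
So $R=1$ has a solution $t\ge t_*$, and (3.3) gives $k\ge m$. ∎

## 4. The best Gaussians

To show that Gaussians fail, we must control all of them, including the anisotropic ones.

**Lemma 5.** *Let $1<p<2$, $1\le q\le p$ and $u\le1$. Let $U$ be complex symmetric with $\operatorname{Re}U>0$. Suppose that $f(x)=e^{-\frac\pi2x\cdot Ux}$ maximizes $\|K_\kappa f\|_q/\|f\|_p$ among centred Gaussians. Then $U$ is diagonal in some orthonormal basis of $\mathbb R^d$.*

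*If $d=1$, there is an admissible pair such that the maximum is $\Phi(h,k)^{1/2}$ and $|K_\kappa f|^q$ is proportional to $\varphi_{t+\nu}$.*

*Proof.* The function $F=K_\kappa f$ is a decaying centred Gaussian. Let $g=|F|^{q-2}\bar F$. It is a multiple of $e^{-\frac\pi2y\cdot Vy}$ with $V$ symmetric and $\operatorname{Re}V\ge0$. The matrix
$$M=\begin{pmatrix}I+U&-\kappa I\\-\kappa I&I+V\end{pmatrix}$$
has positive definite real part. In particular, $E=K_\kappa g$ is a decaying centred Gaussian.

The competitor $|E|^{p'-2}\bar E$ has ratio at least $\|E\|_{p'}/\|g\|_{q'}$, as one sees by pairing its image with $g$. Maximality of $f$ therefore gives
$$\int fE=\int Fg=\|F\|_q\|g\|_{q'}\ge\|f\|_p\|E\|_{p'}.$$
So equality holds in Hölder's inequality, and $fE$ is proportional to $|f|^p$. Also $Fg=|F|^q$.

Write
$$2M^{-1}=\begin{pmatrix}X&Z\\Z^T&Y\end{pmatrix},\qquad W=\kappa Z.$$
Up to constants, $fE$ and $Fg$ are the two marginals of the Gaussian with matrix $\frac\pi2M$. They are thus proportional to $e^{-\pi x\cdot X^{-1}x}$ and $e^{-\pi y\cdot Y^{-1}y}$. It follows that $X$ and $Y$ are real and positive definite, and that
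$$\operatorname{Re}U=(1-\mu)X^{-1},\qquad\operatorname{Re}V=(1-\nu)Y^{-1}.$$

The identity $M\cdot2M^{-1}=2I$ gives
$$(I+U)X=2I+W^T,\qquad(I+V)Y=2I+W,\qquad(I+U)Z=\kappa Y.\tag{4.1}$$
Taking real parts in the first two equations shows that $S=I+\operatorname{Re}W$ is symmetric, with $X=S+\mu I$ and $Y=S+\nu I$.

Since $U$ and $V$ are symmetric, (4.1) also gives $XW^T=WX$ and $YW=W^TY$. Hence
$$XYW=XW^TY=WXY.$$
So $W$ commutes with $XY=\Pi(S)$. The function $\Pi$ is strictly increasing on $(\max(-\mu,-\nu),\infty)$, which contains the spectrum of $S$. Therefore $W$ commutes with $S$, and $XW^T=WX$ then gives $W^T=W$.

Thus $\operatorname{Re}W$ and $\operatorname{Im}W$ are commuting real symmetric matrices. A common orthonormal eigenbasis diagonalizes $U=(2I+W)X^{-1}-I$.

Now let $d=1$. Write $1+W=\cosh(\xi+i\theta)$ with $\xi,\theta$ real, and put $h=\cosh\xi$, $k=\cos\theta$. Then $t=hk=S>-\mu>0$, so $k>0$. By (4.1),
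$$\sinh^2(\xi+i\theta)=W(2+W)=\kappa^2XY=\kappa^2\Pi(t).$$
This implies (1.3), so $(h,k)$ is admissible. Moreover, $|F|^q$ is proportional to $\varphi_Y=\varphi_{t+\nu}$.

Finally, normalize $g$ by $g(0)=1$. Then $\|f\|_p^2=X^{1/p}$ and $\|g\|_{q'}^2=Y^{1/q'}$. Since $Y=2(1+U)/\det M$,
$$\Big|\int Fg\Big|^2=\frac4{|\det M|}=\frac{2XY}{|2+W|}=\frac{2XY}{h+k}.$$
The square of the maximum is therefore $\Phi(h,k)$. ∎

**Lemma 6.** *Let $1\le q<p<2$ and $u<1$. Then $G_d$ is attained by a centred Gaussian, and $G_d=G_1^d$.*

*Proof.* Fix $U$ and consider $f=e^{-\frac\pi2x\cdot Ux+\ell\cdot x}$. The logarithm of $\|K_\kappa f\|_q/\|f\|_p$ is an even polynomial of degree at most two in $(\operatorname{Re}\ell,\operatorname{Im}\ell)$. It is bounded above because $K_\kappa$ is bounded. So it is largest at $\ell=0$.

For centred $f$ we have the two bounds
$$|K_\kappa f(y)|\le Ce^{-\epsilon|y|^2}\|f\|_p,\qquad|K_\kappa f(y)|\le2^{d/2}|\det(I+U)|^{-1/2}e^{\frac\pi2|\kappa|^2|y|^2}.$$
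The first is Hölder's inequality. The second follows by evaluating the integral and using $\|(I+U)^{-1}\|\le1$.

Since $\|f\|_p$ is a constant times $(\det\operatorname{Re}U)^{-1/(2p)}$, dominated convergence shows that, along a maximizing sequence, the quantity
$$\frac{(\det\operatorname{Re}U)^{1/p}}{|\det(I+U)|}=\prod_j\frac{\tau_j^{1/p}}{1+\tau_j}\ \prod_j(1+\lambda_j^2)^{-1/2}$$
stays away from zero. Here $\tau_j$ are the eigenvalues of $\operatorname{Re}U$, and $\lambda_j$ are those of $(I+\operatorname{Re}U)^{-1/2}(\operatorname{Im}U)(I+\operatorname{Re}U)^{-1/2}$.

Every factor is at most $1$, so every factor stays away from zero. Hence $U$ stays in a compact subset of $\{\operatorname{Re}U>0\}$, and the supremum is attained.

By Lemma 5, a maximizer becomes a tensor product after an orthogonal change of variables. Such changes commute with $K_\kappa$, so $G_d\le G_1^d$. Tensor powers give the reverse inequality. ∎

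## 5. Proof of Theorem 2(b)

Assume $\mathcal D>0$. Then $m>0$, $v>0$ and $(n+m)u>2m$. In particular $u>0$ and $t_*>m$. We may assume (2.4).

By (3.3), $u\Pi(t_*)=t_*^2-m^2$. So (3.4) gives
$$\frac vu\Big(1-\frac{m^2}{t_*^2}\Big)>\frac1{m^2}-1.$$
Thus $m^2v>(1-m^2)u$, and $h_0>1$ is well defined. The displayed inequality becomes an equality when $t_*$ is replaced by $t_0=mh_0$. Hence
$$m<t_0<t_*.\tag{5.1}$$

### Step 1: the upper bound

Factor
$$K_\kappa=w\,K^0,\qquad K^0=K_{1,u,\kappa},\qquad w(y)=e^{-\frac\pi2(1-u)|y|^2}.$$
By (2.2), $K^0f(y)=K_{\kappa/\sqrt u}f(\sqrt u\,y)$. For the parameter $\kappa/\sqrt u$ and the exponents $(p,p)$, the equations (1.3) read
$$k=m,\qquad h^2(1-m^2)=\frac vu\,m^2(h^2-1).$$
The only admissible pair for this problem is therefore $(h_0,m)$.

Lemma 4 and Theorem A, with $s=p$, give
$$\|K^0\|_{p\to p}=\Lambda_0^d,\qquad\Lambda_0^2=\frac{2(t_0-m)^{1/p'}(t_0+m)^{1/p}}{u^{1/p}(h_0+m)}.$$
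They also give a Gaussian $\psi$ such that
$$|\psi|^p=\varphi_{t_0-m},\qquad|K^0\psi|^p=\Lambda_0^{dp}\varphi_{Y_0},\qquad Y_0=\frac{t_0+m}u.\tag{5.2}$$

Let $1/\rho=1/q-1/p=(n-m)/2$. By (3.2) and (5.1),
$$w=\|w\|_\rho\,\varphi_{Y_*}^{1/\rho},\qquad\|w\|_\rho=Y_*^{d/(2\rho)},\qquad Y_*=\frac{n-m}{1-u}=\frac{t_*+m}u>Y_0.\tag{5.3}$$
Hölder's inequality now gives
$$\|K_\kappa f\|_q\le\|w\|_\rho\|K^0f\|_p\le\|w\|_\rho\Lambda_0^d\|f\|_p=\Lambda^d\|f\|_p.\tag{5.4}$$

### Step 2: Gaussians fall short

By Lemma 6, $G_d=G_1^d$, and $G_1$ is attained by a centred Gaussian $f$. Suppose $G_1=\Lambda$. Then $f$ gives equality in both inequalities of (5.4), with $d=1$.

The first equality forces $|K^0f|^p$ to be proportional to $\varphi_{Y_*}$. The second says that $f$ maximizes $K_{\kappa/\sqrt u}$ on $L^p$. By Lemma 5 and the uniqueness of the admissible pair in Step 1, $|K^0f|^p$ is then proportional to $\varphi_{Y_0}$. This contradicts $Y_0<Y_*$. Hence $G_1<\Lambda$.

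### Step 3: a vector-valued inequality

The output of $\psi$ is too narrow to give equality in Hölder's inequality. We widen it by superposing twisted translates of $\psi$ with random coefficients.

Let $p<r<2$. We claim that, for any finite family $f_j\in L^p$,
$$\Big\|\Big(\sum_j|K_\kappa f_j|^r\Big)^{1/r}\Big\|_q\le C_{p,q}(r-p)^{-1/p}N_d\,\Big\|\Big(\sum_j|f_j|^r\Big)^{1/r}\Big\|_p.\tag{5.5}$$

Let $Z,Z_1,Z_2,\dots$ be independent rotation-invariant complex $r$-stable variables, with $\mathbb Ee^{i\operatorname{Re}(\bar\lambda Z)}=e^{-|\lambda|^r}$. For complex $a_j$, the sum $\sum a_jZ_j$ has the law of $(\sum|a_j|^r)^{1/r}Z$. Since $q<p$,
$$\Big(\mathbb E\Big\|K_\kappa\sum Z_jf_j\Big\|_q^q\Big)^{1/q}\le N_d\Big(\mathbb E\Big\|\sum Z_jf_j\Big\|_p^p\Big)^{1/p}.$$
By Fubini's theorem, this is (5.5) with the constant $N_d\|Z\|_p/\|Z\|_q$.

For $0<\sigma<r$, the integral $\int_{\mathbb C}(1-\cos\operatorname{Re}(\bar\lambda Z))|\lambda|^{-2-\sigma}d\lambda$ equals $|Z|^\sigma$ times a positive constant depending only on $\sigma$. Taking expectations gives
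$$\mathbb E|Z|^\sigma=C_\sigma\int_0^\infty(1-e^{-\tau^r})\,\tau^{-1-\sigma}d\tau=\frac{C_\sigma}\sigma\,\Gamma\Big(1-\frac\sigma r\Big).$$
Since $1\le\Gamma(x)\le1/x$ on $(0,1]$, we get $\|Z\|_p/\|Z\|_q\le C_{p,q}(r-p)^{-1/p}$. This proves (5.5).

### Step 4: the lower bound

Let $\eta,\eta_1,\eta_2,\dots$ be independent random vectors with density $\varphi_{Y_*-Y_0}$. For $p\le r\le2$ put
$$A_r(x)=\big(\mathbb E|\psi_\eta(x)|^r\big)^{1/r},\qquad B_r(y)=\big(\mathbb E|K_\kappa\psi_\eta(y)|^r\big)^{1/r}.$$

For $p<r<2$, apply (5.5) to $f_j=J^{-1/r}\psi_{\eta_j}$, $1\le j\le J$. Take $q$-th powers and expectations. Since $q<p<r$, two applications of Jensen's inequality give
$$\mathbb E\Big\|\Big(\sum_j|f_j|^r\Big)^{1/r}\Big\|_p^q\le\|A_r\|_p^q.$$
On the left side, let $J\to\infty$ and use the law of large numbers and Fatou's lemma. We obtain
$$\|B_r\|_q\le C_{p,q}(r-p)^{-1/p}N_d\,\|A_r\|_p.\tag{5.6}$$

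By (2.3) and (5.2), $A_r$ and $B_r$ are $d$-fold tensor powers of positive one-dimensional Gaussians. The parameters of these Gaussians are independent of $d$ and smooth in $r\in[p,2]$. Hence $\|B_r\|_q/\|A_r\|_p=\Lambda(r)^d$, for a positive smooth function $\Lambda(r)$ independent of $d$.

At $r=p$ we have $\|A_p\|_p=1$. By (2.3), (5.2) and (5.3),
$$B_p=\Lambda_0^d\,w\,(\varphi_{Y_0}*\varphi_{Y_*-Y_0})^{1/p}=\Lambda^d\varphi_{Y_*}^{1/q}.$$
So $\Lambda(p)=\Lambda$. Consequently $\Lambda(r)\ge\Lambda e^{-C(r-p)}$ on $[p,2]$, with $C$ independent of $d$.

Choose $r=p+(2-p)/(2d)$ in (5.6). This gives $N_d\ge\delta\,d^{-1/p}\Lambda^d$. Since $1/p=(1+m)/2$, the proof is complete. ∎

## 6. Proof of Theorem 3

### (a)

Translate $x$ and $y$ to centre the modulus of the kernel. Remove the unimodular factors that depend on one variable only, and dilate. The operator becomes a multiple of $K_\kappa$ with $|\operatorname{Re}\kappa|<1$. These operations preserve Gaussians, so Theorem 2(a) applies.

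### (b)

Assume (2.4), and fix $v$ so large that
$$e^{-\pi/\sqrt v}>p-1.\tag{6.1}$$
We show that $N_1>G_1$ for all $u<1$ sufficiently close to $1$. Tensor powers and Lemma 6 then give $N_d\ge N_1^d>G_d$ for every $d$.

Suppose instead that $N_1=G_1$ along a sequence $u\uparrow1$. Lemmas 5 and 6 provide admissible pairs with $N_1^2=\Phi(h,k)$. By Lemma 4, the corresponding operators $T_\omega$ are contractions from $L^p(\gamma)$ to $L^q(\gamma)$.

We saw in Section 2 that $K_{1+i\sqrt v}$ is unbounded from $L^p$ to $L^q$. Fatou's lemma therefore gives $N_1\to\infty$. Since $h+k\ge1$, this forces $t\to\infty$, and so $\xi\to\infty$. By (3.1), $\tan\theta\to\sqrt v$. Also
$$\log\omega=-2e^{-\xi-i\theta}+O(e^{-3\xi}).$$
Choose positive integers $j$ such that $2je^{-\xi}\sin\theta\to\pi/2$. Then
$$\omega^j\to i\,e^{-\pi/(2\sqrt v)}.\tag{6.2}$$

For $1\le r\le2$, uniformly in $\lambda\in\mathbb C$,
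$$|1+\lambda|^r=1+r\operatorname{Re}\lambda+\frac r2\big((\operatorname{Im}\lambda)^2+(r-1)(\operatorname{Re}\lambda)^2\big)+O(|\lambda|^3).$$
Let $e_j$ be the real Hermite polynomial of degree $j$, normalized in $L^2(\gamma)$. It has mean zero. For each fixed member of the sequence, contractivity gives
$$\|1+\epsilon\omega^je_j\|_{L^q(\gamma)}\le\|1+\epsilon e_j\|_{L^p(\gamma)}.$$
Comparing the terms of order $\epsilon^2$ as $\epsilon\downarrow0$ yields $(\operatorname{Im}\omega^j)^2\le p-1$. This contradicts (6.1) and (6.2).

### (c)

First let $d=2$, and identify $\mathbb R^2$ with $\mathbb C$. Consider the Bargmann projection
$$\mathcal Pf(y)=\int_{\mathbb C}e^{\pi(y\bar x-|x|^2/2-|y|^2/2)}f(x)\,dx.$$
Its kernel has modulus $e^{-\pi|x-y|^2/2}$, so $\|\mathcal P\|_{p\to p}\le2$. For $0<\epsilon<1$, the operator
$$\mathcal P_\epsilon f(y)=e^{-\epsilon^2|y|^2}\mathcal Pf(y)$$
has a nondegenerate Gaussian kernel. Put $1/\rho=1/q-1/p>0$. The implied constants below are independent of $\epsilon$.

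*Gaussian inputs.* If $f\in L^p$ is Gaussian, then $\mathcal Pf(y)=e^{Q(y)-\pi|y|^2/2}$, where $Q$ is a holomorphic polynomial of degree at most two. So $\log|\mathcal Pf|$ is a real quadratic polynomial with Laplacian $-2\pi$. In suitable orthonormal coordinates,
$$|\mathcal Pf(y)|=F_1(y_1)F_2(y_2),\qquad F_1(y_1)=e^{-\tau(y_1-y_1^0)^2},\qquad\tau\ge\pi/2.$$
Since $\tau\ge\pi/2$ and $q<p$, we have $\|F_1\|_q\lesssim\|F_1\|_p$. Hölder's inequality in $y_2$ gives
$$\|\mathcal P_\epsilon f\|_q\le\|F_1\|_q\,\|e^{-\epsilon^2y_2^2}\|_{L^\rho(\mathbb R)}\|F_2\|_p\lesssim\epsilon^{-1/\rho}\|f\|_p.\tag{6.3}$$

*General inputs.* Let $\chi$ be the indicator of $\{|x|<1/2\}$. Then $\mathcal P\chi$ is a positive multiple of $e^{-\pi|y|^2/2}$. The functions
$$\chi^\eta(x)=e^{i\pi\operatorname{Im}(x\bar\eta)}\chi(x-\eta),\qquad\eta\in\mathbb Z+i\mathbb Z,$$
have disjoint supports and satisfy $|\mathcal P\chi^\eta(y)|=|\mathcal P\chi(y-\eta)|$.

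Take $f=\sum_{|\eta|\le1/\epsilon}\pm\chi^\eta$, with independent uniform signs. Then $\|f\|_p\lesssim\epsilon^{-2/p}$. Conditioning on one sign and applying Jensen's inequality gives
$$\mathbb E|\mathcal Pf(y)|^q\ge\max_{|\eta|\le1/\epsilon}|\mathcal P\chi^\eta(y)|^q\gtrsim1\qquad(|y|\le1/\epsilon).$$
So some choice of signs has $\|\mathcal P_\epsilon f\|_q\gtrsim\epsilon^{-2/q}$. Therefore
$$\|\mathcal P_\epsilon\|_{p\to q}\gtrsim\epsilon^{-2/\rho}.\tag{6.4}$$
By (6.3) and (6.4), the ratio in the theorem is at least a constant times $\epsilon^{-1/\rho}$, which tends to infinity.

For $d>2$, multiply the kernel by $e^{-|x'|^2-|y'|^2}$, where $x',y'\in\mathbb R^{d-2}$. The map $f\mapsto\int f(\cdot,x')e^{-|x'|^2}dx'$ is bounded from $L^p(\mathbb R^d)$ to $L^p(\mathbb R^2)$ and sends Gaussians to Gaussians. So (6.3) persists, and product test functions give (6.4). ∎
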